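\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\house}[1]{\overline{|#1|}}
\newcommand{\cp}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Some bounds for the maximal conjugate of a totally real algebraic integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we solve the Schinzel--Zassenhaus problem for Kronecker's
theorem on the interval $[-2,2]$. A totally real algebraic integer of degree
$n$ with a conjugate outside this interval has a conjugate of modulus greater
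than $2+1/(40n)$. The proof plays two families of integer Hankel determinants against
each other. A sieve
argument then raises the bound to $2+c\sqrt{\log n}/n$. We also show that it
cannot be raised beyond $2+O(n^{-2/3}(\log n)^{1/3})$.
\end{abstract}

\section{Introduction}

In this paper we estimate how far the conjugates of a totally real algebraic
integer must reach beyond $[-2,2]$ once they leave this interval. We start from
two families of integer Hankel determinants, turn them into a lower
bound, and then improve that bound for large degree.

We begin by fixing notation. Throughout, $\beta$ is a totally real algebraic
integer of degree $n$, with conjugates $\beta_1,\dots,\beta_n$, minimal
polynomial $Q$ and house $\house{\beta}=\max|\beta_i|$. Kronecker \cite{K}
showed that $\house{\beta}\le2$ only if $\beta=2\cos r\pi$ with $r$ rational.
Unless stated otherwise we assume $\house{\beta}>2$, and we write
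\begin{equation}
\house{\beta}=2\cosh\eta,\quad \eta>0,\qquad\quad
\beta_i=\gamma_i+\gamma_i^{-1},\quad |\gamma_i|\ge1 .
\end{equation}
Each $\gamma_i$ is real or unimodular, and $\house{\beta}>2+\eta^2$. Let
$\Delta(n)$ be the minimum of $\house{\beta}-2$ over all such $\beta$ of degree
$n$. For a sequence $\{a_j\}_{j\in\Z}$ and a series
$F(y)=\sum_{m\ge0}F_my^{-m}$ put
\[
T_N(a)=(a_{j-k}),\qquad H_N(a)=(a_{j+k+1}),\qquad D_N[F]=\det(F_{j+k+1}),
\]
where $0\le j,k<N$. Constants implied by $\ll$ and $\gg$ are absolute.

The problem goes back to Schinzel and Zassenhaus \cite{SZ}, who asked for the
quantitative form of Kronecker's two theorems, one for the unit disk and one for
$[-2,2]$. For the disk they conjectured the bound $1+c/n$, and Dimitrov
\cite{Di} proved it. Pritsker \cite{Pr} improved the constant for reciprocal
polynomials without unimodular zeros.

For the interval, Dimitrov's theorem applied to the $\gamma_i$ gives only
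$\Delta(n)\gg n^{-2}$. The best bound known to us is that of Dubickas
\cite{Du1},
\[
\Delta(n)\gg\frac{(\log\log n)^3}{n(\log n)^4};
\]
see \cite[Section 7]{Sm} for the history. We remove the logarithmic loss by
proving $\Delta(n)>1/(40n)$ for every $n$. We then prove
$\Delta(n)\gg\sqrt{\log n}/n$. Thus, in contrast with the disk, the order $1/n$
is not the true one.

In the other direction, Robinson \cite{R1} proved that every interval of length
greater than $4$ contains infinitely many full sets of conjugates. Dubickas
\cite{Du2} showed that length $4+O((\log\log n)^2/\log n)$ suffices for a set of
degree $n$, and very general existence theorems are due to Smith \cite{S}. We
obtain length $4+O(n^{-2/3}(\log n)^{1/3})$. The exact order of $\Delta(n)$
remains open.

Section 2 is algebraic. It combines the substitution $y=z+z^{-1}$ behind the
determinant identities of Basor and
Ehrhardt \cite{BE} with Dimitrov's integral square root. Section 3 contains the
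explicit lower bound and Section 4 its improvement. The construction and the
resulting two-sided estimate are in Section 5.

\section{Toeplitz-type determinants versus integer Hankel determinants}

One sequence can be extended to negative indices either evenly or oddly. Our
first proposition shows that, after the substitution $y=z+z^{-1}$, the two
extensions give the Hankel determinants of two different functions.

That proposition restates the following identities \cite[Theorems 2.3 and 4.2]{BE}. For
$b\in L^1[-1,1]$ let $b_m=\frac1\pi\int_{-1}^1b(x)(2x)^{m-1}dx$ and
$B_N=\det(b_{j+k+1})_{j,k=0}^{N-1}$. Identify integrable functions on the circle
with their Fourier coefficients. Then, for even $a$,
\begin{align}
\det(T_N(a)+H_N(a))&=B_N
&&\text{if }\ b(\cos\theta)=a(e^{i\theta})\sqrt{\tfrac{1+\cos\theta}{1-\cos\theta}},
\label{be1}\\
\det T_{2N}(c)&=B_N^2
&&\text{if }\ c(e^{i\theta})=i\,{\rm sign}(\theta)\,b(\cos\theta),\ \ |\theta|<\pi.
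\label{be2}
\end{align}

\begin{proposition}\label{p.id}
Let $\varphi(z)=1+2\sum_{j\ge1}a_jz^j$. Put $a_0=1$, $a_{-j}=a_j$ and
$c_j={\rm sign}(j)\,a_j$. With $y=z+z^{-1}$, expand
\[
f(y)=\varphi(z),\qquad g(y)=\frac{1+z}{1-z}\,\varphi(z)
\]
in powers of $1/y$, where $z=y^{-1}+O(y^{-3})$. Then
\[
D_N[g]=2^N\det(T_N(a)+H_N(a)),\qquad D_N[f]^2=4^N\det T_{2N}(c).
\]
\end{proposition}
\begin{proof}
Only finitely many $a_j$ are involved, so we may assume that $\varphi$ is a
polynomial. For large $y$,
\[
\sum_{m\ge1}b_my^{-m}=\frac1\pi\int_0^\pi
\frac{b(\cos\theta)\sin\theta}{y-2\cos\theta}\,d\theta .
\]
For the function $b$ in (\ref{be1}) we use
\[
\frac{1+\cos\theta}{y-2\cos\theta}
=-\frac12+\frac12\,\frac{1+z}{1-z}\Big(1+2\sum_{j\ge1}z^j\cos j\theta\Big)
\]
and find that the sum equals $(g-1)/2$. In (\ref{be2}) we have
$b(\cos\theta)=2\sum_{j\ge1}a_j\sin j\theta$. Since
$\sin\theta/(y-2\cos\theta)=\sum_{j\ge1}z^j\sin j\theta$, the sum now equals
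$(f-1)/2$.
\end{proof}

Define the monic integer polynomials
\[
Q_k(y)=\prod_{i=1}^n(y-\gamma_i^k-\gamma_i^{-k}),\qquad
P_k(z)=z^nQ_k(z+z^{-1}),
\]
and write $P=P_1$. The zeros of $P_k$ are the $k$-th powers of the zeros of $P$,
and $P_k(0)=1$. The next result is the arithmetic input of \cite{Di}, where the
congruence is attributed to Smyth and Arnold.

\begin{proposition}\label{p.int}
The series $\varphi=\sqrt{P_4/P_2}=1+2\sum_{j\ge1}a_jz^j$ has $a_j\in\Z$.
\end{proposition}
\begin{proof}
If $P(z)=A(z^2)+zB(z^2)$, then $P_2=A^2-zB^2$. Hence $P_2$ modulo $4$ depends
only on $P$ modulo $2$, and $P_2\equiv P\pmod 2$. Since $P_4=(P_2)_2$, we get
$P_4\equiv P_2\pmod 4$. So $P_4/P_2=1+4X$ with $X\in z\Z[[z]]$, and
$\sqrt{1+4X}\in1+2X\Z[[X]]$.
\end{proof}

For this $\varphi$ the functions of Proposition \ref{p.id} are
\begin{equation}\label{fg}
f(y)=\sqrt{\frac{Q_4(y)}{Q_2(y)}},\qquad
g(y)=\sqrt{\frac{(y+2)\,Q_4(y)}{(y-2)\,Q_2(y)}} .
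\end{equation}

\begin{theorem}\label{t.det}
Suppose that $-\beta$ is not a conjugate of $\beta$. Then $|D_N[f]|\ge1$ for
infinitely many $N$, and the same is true of $g$.
\end{theorem}
\begin{proof}
By the two propositions, $D_N[g]$ and $D_N[f]^2$ are integers. By Kronecker's
criterion, a series $F$ is rational if $D_N[F]=0$ for all large $N$. So it
suffices to show that $f$ and $g$ are not rational.

The numbers $\beta_i^2-2$ are distinct, so $Q_2$ is irreducible. Its largest zero
is $2\cosh2\eta$. The polynomial $Q_4$ is a power of an irreducible polynomial
with largest zero $2\cosh4\eta$. Hence $Q_2$ and $Q_4$ are coprime, and both
$f^2$ and $g^2$ have a simple pole at $2\cosh2\eta$.
\end{proof}

\section{Hankel determinants versus capacities of intervals}

Either function in (\ref{fg}) may have branch cuts which fill almost all of
$[-2,2]$, so neither is of use alone. However, on $[-2,2]$ the cuts of $f$ are
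the gaps of $g$. We exploit this by means of two known facts about logarithmic
capacity.

The first is P\'olya's inequality \cite{Po}. If $K\subset\R$ is compact and $F$
is holomorphic and single-valued outside $K$, including at infinity, then
\begin{equation}\label{polya}
\limsup_{N\to\infty}|D_N[F]|^{1/N^2}\le\cp K .
\end{equation}
The second combines a formula of Robinson \cite{R2} with an inequality of Haliste
\cite{Ha}; both are stated in \cite[Lemmas 1 and 4]{DK}. Let $K$ be a compact
subset of $[y_0-2\kappa,y_0+2\kappa]$, and suppose that
$\{e^{i\theta}:y_0+2\kappa\cos\theta\in K\}$ consists of at most $2n$ closed arcs
of total length $l$. Then
\begin{equation}\label{hal}
\cp K\le\kappa\,\big(\sin(l/4)\big)^{1/n}.
\end{equation}
Some of the arcs may be points, since these do not affect capacity.

\begin{proposition}\label{p.main}
If $-\beta$ is not a conjugate of $\beta$, then
$e^{2\eta}(\cosh2\eta)^{4n-1}\ge2$.
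\end{proposition}
\begin{proof}
All zeros of $Q_2Q_4$ lie in $I=[-2,2\cosh4\eta]$. Therefore so do the sets
\[
K_f=\{y\in\R:Q_2Q_4\le0\},\qquad K_g=\{y\in\R:(y^2-4)Q_2Q_4\le0\}.
\]
Each component of either set contains a positive even number of zeros of the
defining polynomial, counted with multiplicity. Thus $f$ is single-valued and
holomorphic outside $K_f$, and $g$ outside $K_g$. By Theorem \ref{t.det} and
(\ref{polya}),
\begin{equation}\label{both}
\cp K_f\ge1,\qquad \cp K_g\ge1 .
\end{equation}

Parametrize $I$ by $y=y_0+2\kappa\cos\theta$, where $\kappa=\cosh^22\eta$. The set
$K_f$ has at most $n$ components. The set $K_g$ has at most $n+1$, and it
contains both endpoints of $I$. So each corresponds to at most $2n$ arcs. Denote
the total lengths by $l_f$ and $l_g$.

The point $y=2$ corresponds to the angle $\theta_0\in(0,\pi)$ given by
\[
4\kappa\sin^2(\theta_0/2)=2\cosh4\eta-2,\quad\mbox{that is,}\quad
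\sin(\theta_0/2)=\tanh2\eta .
\]
In $(-2,2)$ the two sets have only finitely many common points. Hence
$l_f+l_g\le2\pi+2\theta_0$, and
\[
\sin\frac{l_f}4\,\sin\frac{l_g}4\le\sin^2\frac{l_f+l_g}{8}
\le\sin^2\Big(\frac\pi4+\frac{\theta_0}4\Big)=\frac{1+\tanh2\eta}{2}.
\]
Now (\ref{hal}) and (\ref{both}) give $2\le\kappa^{2n}(1+\tanh2\eta)$, which is the
assertion.
\end{proof}

We restate this in terms of the house and drop the extra assumption.

\begin{theorem}\label{t.expl}
Every totally real algebraic integer $\beta$ of degree $n$ with
$\house{\beta}>2$ satisfies $\eta^2>1/(40n)$. In particular,
\[
\house{\beta}>2+\frac1{40n}.
\]
\end{theorem}
\begin{proof}
Assume first that $-\beta$ is not a conjugate of $\beta$. We claim that
$\eta^2>1/(20n)$. For $n=1$ this is clear, since $|\beta|\ge3$. Let $n\ge2$ and
suppose that $\eta^2\le1/(20n)$, so that $\eta\le40^{-1/2}$. Using
$\log\cosh x\le x^2/2$ in Proposition \ref{p.main}, we obtain
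\[
\log2\le2\eta-2\eta^2+8n\eta^2\le\frac{2}{\sqrt{40}}-\frac1{20}+\frac25<0.67,
\]
which is false.

If $-\beta$ is a conjugate of $\beta$, then $\beta'=\beta^2-2$ has degree $n/2$
and house $2\cosh2\eta$. One of its conjugates exceeds $2$ and none is below $-2$,
so $-\beta'$ is not a conjugate of $\beta'$. The first case gives
$4\eta^2>1/(10n)$.
\end{proof}

\section{Growth of power sums versus their congruences}

The theorem just proved confines $\eta$ to a range in which a second argument
applies. Let $s_j$ be the sum of the $j$-th powers of the zeros of $P$. We can
write $P(z)=\prod_{j\ge1}(1-z^j)^{e_j}$ with $e_j\in\Z$. Then
$s_j=\sum_{m|j}me_m$, which gives Gauss's congruences
\begin{equation}\label{gauss}
\sum_{m|j}\mu(j/m)\,s_m\equiv0\pmod j .
\end{equation}
Dobrowolski \cite{Do} used congruences of this kind to bound the house. Here the
real zeros contribute a slowly growing term to $s_j/j$, and this term has to pass
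through many non-integer values. We show that the other zeros cannot make up for
it.

In the next two propositions we assume that $n$ is large and that
\begin{equation}\label{ass}
\beta_i>-2\ \mbox{ for all } i,\qquad \frac1{40n}<\eta^2\le\frac{\log n}{n}.
\end{equation}
Let $e^{x_1},\dots,e^{x_J}$ be the zeros of $P$ outside the unit circle. Then
$\max x_i=\eta$, and we put $\lambda=\sum x_i$. Let $z_1,\dots,z_{2n}$ be the zeros
of $P$ with each $e^{x_i}$ replaced by $e^{-x_i}$. Define
\[
r_j=\sum_{i=1}^{2n}z_i^j,\qquad E=\sum_{j=1}^n\frac{r_j^2}{j},\qquad
\psi(t)=\sum_{i=1}^J\frac{2\sinh x_it}{t}.
\]
The $r_j$ are real, and
\begin{equation}\label{split}
s_j=r_j+j\,\psi(j).
\end{equation}
We first bound $E$ through the discriminant, as is usual in equidistribution
estimates (see, e.g., \cite{Mi}).

\begin{proposition}\label{p.en}
Under (\ref{ass}) we have $E\ll n\log n$ and $\lambda\ll\log n$.
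\end{proposition}
\begin{proof}
The zeros $\alpha_i$ of $P$ are distinct, and
\[
|\alpha_i-\alpha_k|\le\max(1,|\alpha_i|)\max(1,|\alpha_k|)\,|1-z_i\bar z_k| .
\]
Put $\rho=1-1/n$. For $|w|\le1$ we have $|1-w|\le\rho^{-1/2}|1-\rho w|$. Since the
discriminant of $P$ is a nonzero integer,
\[
0\le4n\lambda+4n+\sum_{i\ne k}\log|1-\rho z_i\bar z_k| .
\]
Each term with $i=k$ would be at least $-\log n$. Therefore
\[
\frac E4\le\sum_{j\ge1}\frac{\rho^jr_j^2}{j}
=-\sum_{i,k}\log|1-\rho z_i\bar z_k|\le4n\lambda+4n+2n\log n .
\]

Next let $K=\lfloor1/\eta\rfloor\le n$. The Fej\'er sum
$1+2\Re\sum_{1\le j<K}(1-j/K)z^j$ is nonnegative for $|z|\le1$, and it is at least
$K/e$ at $z=e^{-x_i}$. Summing over the $z_i$ gives
\[
JK/e\le2n+2\sum_{1\le j<K}|r_j|\le2n+2K\sqrt E .
\]
Thus $\lambda\le J\eta\ll n\eta^2+\eta\sqrt E$. Together with (\ref{ass}) and the
bound for $E$, this yields $E\ll n\log n+\sqrt{En\log n}$. Both assertions follow.
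\end{proof}

We also need two standard sieve estimates \cite[Theorems 2.2 and 2.5]{HR}. Let
$D\ge2$, and let $\mathcal S$ be the set of positive integers with no prime factor
less than $D$.
\begin{itemize}
\item[(S1)] There is an absolute constant $u_0$ such that every interval in
$(0,\infty)$ of length $X\ge D^{u_0}$ contains $\gg X/\log D$ elements of
$\mathcal S$.
\item[(S2)] For every $X\ge1$, the number of $d\in\mathcal S$ with $1<d\le X$ is
$\ll X/\log D$.
\end{itemize}

\begin{proposition}\label{p.sieve}
Under (\ref{ass}) we have $\eta^2\gg\sqrt{\log n}/n$.
\end{proposition}
\begin{proof}
Put $L=\eta^{-1}\log n$, so that $L\le\sqrt{40n}\,\log n\le n$. The function
$\psi$ increases from $\psi(0+)=2\lambda$. Moreover $\psi'\le\eta\psi$, because
$0<\coth u-1/u<1$ for $u>0$. Consequently
\begin{equation}\label{psi}
\psi(t)\le2\lambda e^{\eta t},\qquad
\psi(L)\ge\frac{2\sinh\eta L}{L}\ge n^{1/3}.
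\end{equation}

For each integer $k$ with $n^{1/20}\le k\le n^{1/10}$ let
\[
I_k=\{t>0:\ k+\tfrac13\le\psi(t)\le k+\tfrac23\}.
\]
By (\ref{psi}) and $\lambda\ll\log n$, these disjoint intervals lie in $[L/21,L]$.
From $\psi'\le\eta\psi$ we get
\[
|I_k|\ge\frac1\eta\log\frac{k+2/3}{k+1/3}\ge\frac1{6\eta k}\ge n^{1/3},
\qquad\mbox{and so}\qquad \sum_k|I_k|\gg L .
\]

Choose $W=\sqrt{\log n}$ and $D=e^W$, and let
$\mathcal A=\mathcal S\cap\bigcup_k I_k$. By (S1) and (S2),
$L/W\ll|\mathcal A|\ll L/W$. For $j\in\mathcal A$, the number $j\psi(j)$ is at
distance at least $j/3\ge L/63$ from every multiple of $j$. Hence (\ref{gauss}) and
(\ref{split}) imply
\[
\frac L{63}\le|r_j|+\sum_{m|j,\ m<j}\big(|r_m|+m\psi(m)\big).
\]
Here both $m$ and $j/m$ belong to $\mathcal S$, and $j/m>1$, so $m\le L/D$. By (S2),
a given $m$ occurs for $\ll L/(mW)$ values of $j$. Summing over $\mathcal A$, we
obtain
\begin{equation}\label{sum}
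\frac{L^2}{W}\ll\sum_{j\in\mathcal A}|r_j|
+\frac LW\sum_{m\in\mathcal S,\ m\le L/D}\Big(\frac{|r_m|}{m}+\psi(m)\Big).
\end{equation}

There are three sums to estimate. Partial summation in (S2) shows that
$\sum_{m\in\mathcal S,\,m\le L}1/m\ll1+(\log L)/W\ll W$. The Cauchy--Schwarz
inequality then gives
\[
\sum_{j\in\mathcal A}|r_j|\le\sqrt{EL|\mathcal A|}\ll\frac LW\sqrt{EW},\qquad
\sum_{m\in\mathcal S,\ m\le L}\frac{|r_m|}{m}\ll\sqrt{EW}.
\]
For $m\le L/D$, (\ref{psi}) gives $\psi(m)\le2\lambda e^{(\log n)/D}\ll\log n$.
So (\ref{sum}) becomes
\[
L\ll\sqrt{EW}+\frac{L\log n}{D}.
\]
The last term is $o(L)$. Thus $L^2\ll EW\ll n(\log n)^{3/2}$, and the assertion
follows from $\eta=L^{-1}\log n$.
\end{proof}

\begin{theorem}\label{t.log}
There is an absolute constant $c>0$ such that every totally real algebraic integer
$\beta$ of degree $n$ with $\house{\beta}>2$ satisfies
\[
\house{\beta}>2+\frac{c\sqrt{\log n}}{n}.
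\]
\end{theorem}
\begin{proof}
By Theorem \ref{t.expl} we may assume that $n$ is large. Replacing $\beta$ by
$\beta^2-2$ doubles $\eta$ and either preserves or halves $n$. So we may also assume
that all conjugates exceed $-2$. If $\eta^2>(\log n)/n$, there is nothing to prove.
Otherwise (\ref{ass}) holds, again by Theorem \ref{t.expl}, and Proposition
\ref{p.sieve} applies.
\end{proof}

\section{Estimates for short intervals and for the smallest house}

It remains to bound $\Delta(n)$ from above. The powers of $z+z^{-1}$ and the
functions $z^k+z^{-k}$ are related by a unitriangular matrix. This is the fact
behind (\ref{be1}), and it lets us choose the coefficients of a polynomial one at a
time. Constructions which adjust the coefficients of a zero-free function in this
way were used for Weil polynomials in \cite{BCLPS}. We make the adjustments at
random, so that they largely cancel.

\begin{theorem}\label{t.up}
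For all sufficiently large $n$, every real interval of length
$4+101\,n^{-2/3}(\log n)^{1/3}$ contains all conjugates of some algebraic integer of
degree $n$ which is not of the form $2\cos r\pi$ with $r$ rational.
\end{theorem}
\begin{proof}
Let $\tau=25\,n^{-2/3}(\log n)^{1/3}$ and $\rho=e^\tau$. For large $n$ the given
interval contains one of the form $[y_0-2\rho,y_0+2\rho]$. For real
$u_1,\dots,u_n$ put $h(z)=\sum_{j=1}^nu_jz^j$ and $e^{h(z)}=\sum_{j\ge0}v_jz^j$.
Define a polynomial $Q$ by
\begin{equation}\label{Qdef}
\rho^{-n}Q\big(y_0+\rho(z+z^{-1})\big)=v_n+\sum_{j=0}^{n-1}v_j(z^{n-j}+z^{j-n}).
\end{equation}
It is monic of degree $n$. Its coefficient of $y^{n-j}$ is $\rho^ju_j$ plus a function
of $u_1,\dots,u_{j-1}$.

We require that $Q\in\Z[y]$ and $Q\equiv y^n+6\pmod{12}$. This confines $u_j$ to a
coset of $12\rho^{-j}\Z$ determined by $u_1,\dots,u_{j-1}$. Choose the $u_j$
successively and at random. Each time take one of the two points of the coset which
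enclose $0$, with probabilities that make the conditional mean zero. Then
$|u_j|\le12\rho^{-j}$.

For fixed $z$ with $|z|=e^{\tau/2}$, the partial sums of $\Re h(z)$ form a martingale
whose $j$-th increment is bounded by $12e^{-j\tau/2}$. By Azuma's inequality,
\[
{\rm Prob}\,\{|\Re h(z)|\ge t\}\le2\exp(-\tau t^2/288).
\]
Take $t^2=288\,\tau^{-1}\log(4n^3)$. With probability at least $1/2$ we have
$|\Re h|<t$ at $n^3$ equally spaced points of that circle. Fix such a choice. The
angular derivative of $h$ on the circle is at most $12n^2$, so by the maximum
principle
\[
|\Re h(z)|\le\Phi:=t+12\pi/n\qquad\mbox{for }|z|\le e^{\tau/2}.
\]
Cauchy's estimate gives $|v_j|\le e^{\Phi-j\tau/2}$. Hence for $z=e^{i\theta}$ the
right side of (\ref{Qdef}) differs from
\begin{equation}\label{mainterm}
2\Re\big(z^{-n}e^{h(z)}\big)=2e^{\Re h(z)}\cos\big(n\theta-\Im h(z)\big)
\end{equation}
by at most $2\sum_{j\ge n}|v_j|\le6\tau^{-1}e^{\Phi-n\tau/2}$. This is less than
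$2e^{-\Phi}$ for large $n$, because
\[
n\tau/2=12.5\,(n\log n)^{1/3},\qquad
2\Phi\sim2\sqrt{864/25}\,(n\log n)^{1/3},\qquad 2\sqrt{864/25}<11.8 .
\]

As $\theta$ runs from $0$ to $\pi$, the phase in (\ref{mainterm}) runs from $0$ to
$n\pi$. Let $\theta_k$ be the first point at which it equals $k\pi$, for
$0\le k\le n$. Then $\theta_0<\dots<\theta_n$, and $Q(y_0+2\rho\cos\theta_k)$ has sign
$(-1)^k$. So all $n$ zeros of $Q$ lie in the interval. By Eisenstein's criterion at
$2$, the polynomial $Q$ is irreducible.

Finally, the norm of a zero of $Q$ is a nonzero multiple of $6$. On the other hand,
$2\cos r\pi$ is a root of unity times $1-\omega$, where $\omega$ is a root of unity.
Its norm is therefore $0$, $\pm1$ or, up to sign, a prime power.
\end{proof}

Apply this to the interval centered at $0$. By Kronecker's theorem the resulting
number has house greater than $2$. Together with Theorem \ref{t.log}, this gives our
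final result.

\begin{corollary}
There is an absolute constant $c>0$ such that, for all large $n$,
\[
\frac{c\,(\log n)^{1/2}}{n}<\Delta(n)<\frac{51\,(\log n)^{1/3}}{n^{2/3}} .
\]
In particular, $n\Delta(n)\to\infty$.
\end{corollary}

We have not been able to close the gap between the exponents $1$ and $2/3$. The
rounding errors in the proof of Theorem \ref{t.up} seem hard to avoid, and we expect
that $\Delta(n)=n^{-2/3+o(1)}$. This is only a conjecture.

\end{document}
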